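\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dE}{\Delta\mathcal{E}}

\begin{document}

\begin{center}
{\large\bf An Elementary Proof of the Decay of Correlations\\[2mm]
in Gapped U(1)-Symmetric Lattice Systems\\[2mm]
in Dimensions $D<2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
Koma proved that, on a lattice of (fractal) dimension $D<2$, a spectral gap
forces the ground-state correlations of U(1)-charged observables to decay at
least like a stretched exponential with exponent $1-D/2$. We give a short proof
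of this theorem by linear algebra. An imaginary gauge transformation and its
inverse each tilt the space of ground states by a small angle, and this fact
alone bounds every eigenvalue of the observable compressed to that space. The
argument needs no resolvent, contour integral or commutator estimate. As in the
original theorem, the ground state may be quasidegenerate with unbounded
multiplicity, and the gap is needed in one charge sector only. The constants
are explicit, and the interaction among the local charges is arbitrary.

\section{Introduction}

In one and two dimensions, thermal fluctuations prevent the breaking of a
continuous symmetry \cite{HMW}. McBryan and Spencer \cite{MS} obtained bounds on
the correlations of classical spins by rotating the spins through imaginary
angles, and Koma and Tasaki \cite{KT1} carried this method over to quantum
systems at positive temperature. See \cite{BFU} for a general formulation.

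The zero temperature counterpart is due to Koma \cite{Koma}. For U(1)-symmetric
models with a spectral gap on a lattice of dimension $1\le D<2$, he bounded the
transverse correlation at distance $R$ by ${\rm Const.}\exp[-\gamma R^{1-D/2}]$.
His proof writes the ground-state projection as a contour integral of the
resolvent. The imaginary rotation adds to the Hamiltonian a small hermitian term
and an antihermitian term whose norm bound grows like $R^{D/2}$. Most of the work
goes into the second term. It is controlled by a double commutator estimate,
combined with an improved version \cite{BCH} of the Combes-Thomas method
\cite{CT}, and the resolvent is then estimated on each side of the contour.

The exponential clustering theorem \cite{HK,NS} does not replace this argument.
It concerns truncated correlations, and a gap within one charge sector gives it
no control of the neighboring sectors into which a charged operator maps.
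Hastings and Koma \cite{HK} did obtain exponential decay of the full correlation
under further assumptions on self-similarity and on the degeneracy, but they used
the bound of \cite{Koma} as an input. We know of no other proof of that bound in
its full generality.

In this paper, we show that the antihermitian term need not be estimated at all.
Apart from a count of bonds, the whole proof is Lemma~\ref{lemma:key}, a
statement about matrices which takes three inequalities and one identity to
prove.

Several ingredients are borrowed. The gauge transformation, and the observation
that the hermitian part of the Hamiltonian changes only at second order, come
from \cite{MS,KT1,Koma}. The first step of Lemma~\ref{lemma:key} is a matrix form
of Agmon's energy identity \cite{Agmon}. The same mechanism derives exponential
concentration from a Poincar\'e inequality \cite{AS}; for concentration in unique
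gapped ground states, proved by another method, see \cite{KAAV}. The second step
is related to the classical connection between oblique projections and angles
between subspaces \cite{Szyld}. Our contribution is to combine these so that a
ground-state sector of any dimension is handled with a single pair of vectors.

Section~\ref{sec:model} describes the models and states the theorems, and
Section~\ref{sec:proof} proves them. Appendix~\ref{sec:finite}, which is not
needed for the theorems, adds a bound that holds at all distances in a finite
volume.

\section{Models and results}
\label{sec:model}

The setting is that of \cite{Koma}. A lattice $\Lambda=(\Lambda_s,\Lambda_b)$ is
a finite connected graph with sites $\Lambda_s$, bonds $\Lambda_b$ and graph
distance $\dist$. We consider a family of lattices with $|\Lambda_s|\to\infty$,
and assume that
\begin{equation}
\bigl|\{\ell\in\Lambda_s:\dist(\ell,m)=r\}\bigr|\le C_0r^{D-1}
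\qquad(m\in\Lambda_s,\ r\ge1),
\label{dimension}
\end{equation}
where $C_0$ and the dimension $D\ge1$ do not depend on $\Lambda$. The case $r=1$
shows that a site belongs to at most $C_0$ bonds.

Each lattice carries a Hamiltonian $H_\Lambda$ and a subspace $\cH$ of states
which is invariant under $H_\Lambda$.

\begin{definition}
\label{def:gap}
The Hamiltonian $H_\Lambda$ has a uniform gap $\Delta E>0$ on $\cH$ if its $q$
lowest eigenvalues $E_{0,1}\le\cdots\le E_{0,q}$ on $\cH$, counted with
multiplicity, satisfy
\begin{equation}
\dE:=E_{0,q}-E_{0,1}\to0\quad\mbox{as }\ |\Lambda_s|\to\infty,
\label{splitting}
\end{equation}
and all its other eigenvalues on $\cH$ are at least $E_{0,q}+\Delta E$. Here
$\Delta E$ is independent of $\Lambda$, while $q\ge1$ may depend on $\Lambda$ in
any way.
\end{definition}

\noindent
We write $P$ for the orthogonal projection onto the span of the corresponding $q$
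eigenvectors, and
\begin{equation}
\langle A\rangle_0:=\frac1q\Tr AP
\end{equation}
for the ground-state expectation.

The first model is the XXZ Heisenberg model with spin $S=1/2,1,3/2,\ldots$. In
terms of $S_i^\pm=S_i^x\pm iS_i^y$, its Hamiltonian is
\begin{equation}
H_\Lambda=\sum_{\{i,j\}\in\Lambda_b}J_{i,j}\,(S_i^+S_j^-+S_i^-S_j^+)
+V_\Lambda(\{S_i^z\}).
\label{hamspin}
\end{equation}
The couplings are real with $|J_{i,j}|\le J$ for a fixed $J>0$, and $V_\Lambda$
is any real function of the $z$-components. Let $\cH_{\Lambda,M}$ be the
eigenspace of $\sum_iS_i^z$ with eigenvalue $M$, which may depend on $\Lambda$.
The following statement contains both theorems of \cite{Koma}.

\begin{theorem}
\label{thm:spin}
Let $1\le D<2$, and let $\cH$ be either the whole space of states or
$\cH_{\Lambda,M}$. Suppose that the Hamiltonian (\ref{hamspin}) has a uniform gap
$\Delta E$ on $\cH$, and put
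\begin{equation}
\gamma=\min\left\{1,\ \frac{1}{C_0S}\sqrt{\frac{\Delta E}{32J}}\right\}.
\label{gamma}
\end{equation}
Then, for every $R\ge1$ and all sufficiently large $|\Lambda_s|$,
\begin{equation}
\left|\langle S_m^+S_n^-\rangle_0\right|\le8S^2\exp\left[-\gamma R^{1-D/2}\right]
\quad\mbox{whenever }\ \dist(m,n)=R.
\label{spinbound}
\end{equation}
In particular, (\ref{spinbound}) holds at all distances in the thermodynamic
limit.
\end{theorem}

\noindent
{\bf Remark:} 1. No bound on the range or the strength of $V_\Lambda$ is assumed.
The double commutator estimate of \cite{Koma} uses such bounds.

\noindent
2. As in the proof in \cite{Koma}, the required volume depends on $R$. Our
condition (\ref{largevolume}) on $\dE$ is more demanding than the one there, which
makes no difference in the thermodynamic limit. It is void when the degeneracy is
exact. Appendix~\ref{sec:finite} removes the dependence on $R$ altogether, at the
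cost of worse constants.
\medskip

The second model describes electrons, with the Hamiltonian
\begin{equation}
H_\Lambda=-\sum_{\{i,j\}\in\Lambda_b}\sum_{\mu=\uparrow,\downarrow}
\left(t_{i,j}c_{i,\mu}^\dagger c_{j,\mu}+t_{i,j}^\ast c_{j,\mu}^\dagger c_{i,\mu}\right)
+V(\{n_{i,\mu}\})+\sum_{i\in\Lambda_s}{\bf B}_i\cdot{\bf S}_i.
\label{hamelectron}
\end{equation}
Here $n_{i,\mu}=c_{i,\mu}^\dagger c_{i,\mu}$, and
$S_i^a=\sum_{\mu,\nu}c_{i,\mu}^\dagger\sigma^a_{\mu,\nu}c_{i,\nu}$ with the Pauli
matrices $\sigma^a$. The hopping amplitudes are complex with $|t_{i,j}|\le t$ for a
fixed $t>0$. The real function $V$ and the fields ${\bf B}_i\in\mathbb{R}^3$ are
arbitrary.

\begin{theorem}
\label{thm:electron}
Let $1\le D<2$, and let $\cH$ be a subspace with a fixed number of electrons.
Suppose that the Hamiltonian (\ref{hamelectron}) has a uniform gap $\Delta E$ on
$\cH$. Define $\gamma$ by (\ref{gamma}) with $S=1$ and $J=t$. Then, for every
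$R\ge1$, all sufficiently large $|\Lambda_s|$ and $\dist(m,n)=R$,
\begin{align}
\bigl|\langle c_{m,\mu}^\dagger c_{n,\mu}\rangle_0\bigr|
&\le2\exp\left[-\gamma R^{1-D/2}\right],\label{hopbound}\\
\bigl|\langle c_{m,\uparrow}^\dagger c_{m,\downarrow}^\dagger
c_{n,\uparrow}c_{n,\downarrow}\rangle_0\bigr|
&\le2\exp\left[-2\gamma R^{1-D/2}\right].\label{pairbound}
\end{align}
If all the fields ${\bf B}_i$ are parallel to the $z$ axis, then also
\begin{equation}
\left|\langle S_m^+S_n^-\rangle_0\right|\le8\exp\left[-2\gamma R^{1-D/2}\right],
\label{elspinbound}
\end{equation}
and in this case one may fix the total magnetization in $\cH$ as well.
\end{theorem}

\section{Proof of the main theorems}
\label{sec:proof}

We treat the spin model first, and the electrons at the end of the section. The
idea is the following. We choose a gauge transformation $G$ which multiplies the
observable by the desired small factor, but hardly changes the hermitian part of
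the Hamiltonian. Then $G$ and $G^{-1}$ map ground states to states of low energy.
Because of the gap, these states lie within $30^\circ$ of the ground-state sector.
Two such states with the same projection onto that sector are within $60^\circ$ of
each other, and their overlap is all that we need to bound from below.

Fix $m,n$ with $\dist(m,n)=R\ge1$, and define
\begin{equation}
G=\exp\Bigl[-\sum_{i\in\Lambda_s}\theta_iS_i^z\Bigr],\qquad
\theta_i=\gamma R^{-D/2}\max\{R-\dist(i,m),0\}.
\label{defG}
\end{equation}
This operator is positive definite, commutes with $V_\Lambda$, and satisfies
$GS_i^\pm G^{-1}=e^{\mp\theta_i}S_i^\pm$. Since $\theta_m=\gamma R^{1-D/2}$ and
$\theta_n=0$, we have
\begin{equation}
G\,S_m^+S_n^-\,G^{-1}=\exp\left[-\gamma R^{1-D/2}\right]S_m^+S_n^-.
\label{twistA}
\end{equation}
The change in the hermitian part of the Hamiltonian is
\begin{align}
K&:=\tfrac12\left(GH_\Lambda G^{-1}+G^{-1}H_\Lambda G\right)-H_\Lambda\nonumber\\
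&\phantom{:}=\sum_{\{i,j\}\in\Lambda_b}J_{i,j}
\left[\cosh(\theta_i-\theta_j)-1\right](S_i^+S_j^-+S_i^-S_j^+).
\label{defK}
\end{align}

\begin{lemma}
\label{lemma:K}
We have $\Vert K\Vert\le\Delta E/8$.
\end{lemma}

\begin{proof}
By (\ref{dimension}), at most $C_0R^D$ sites satisfy $1\le\dist(i,m)\le R$. Every
bond with $\theta_i\ne\theta_j$ contains one of them, so there are at most
$C_0^2R^D$ such bonds. On each of these, $|\theta_i-\theta_j|=\gamma R^{-D/2}\le1$.
Now $\cosh x-1\le x^2$ for $|x|\le1$, and
$S_i^+S_j^-+S_i^-S_j^+=2(S_i^xS_j^x+S_i^yS_j^y)$ has norm at most $4S^2$. Hence
\[
\Vert K\Vert\le C_0^2R^D\cdot J\cdot\gamma^2R^{-D}\cdot4S^2\le\Delta E/8
\]
by the choice (\ref{gamma}) of $\gamma$.
\end{proof}

The next lemma makes no reference to the lattice.

\begin{lemma}
\label{lemma:key}
On a finite-dimensional Hilbert space, let $P$ be an orthogonal projection of rank
$q\ge1$, let $H$ be hermitian with $H\ge\Delta E\,(1-P)$ for some $\Delta E>0$, and
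let $G$ be positive definite. Put $K=\frac12(GHG^{-1}+G^{-1}HG)-H$, and suppose
that
\begin{equation}
\Vert K\Vert+\Vert G\Vert\,\Vert G^{-1}\Vert\,\Vert HP\Vert\le\Delta E/4.
\label{smallness}
\end{equation}
Then every operator $A$ satisfies
\begin{equation}
\frac1q\left|\Tr AP\right|\le2\,\Vert GAG^{-1}\Vert.
\end{equation}
\end{lemma}

\begin{proof}
Write $Q=1-P$.

{\em Step 1.} Let $u=G^{\pm1}\Phi$ with $\Phi\in\Ran P$. The operators $GHG^{-1}$
and $G^{-1}HG$ are adjoint to each other, so both have the hermitian part $H+K$.
Moreover $G^{\mp1}u=PG^{\mp1}u$. Therefore
\[
\Delta E\,\Vert Qu\Vert^2\le\langle u,Hu\rangle
={\rm Re}\,\langle u,G^{\pm1}HP\,G^{\mp1}u\rangle-\langle u,Ku\rangle
\le\frac{\Delta E}{4}\Vert u\Vert^2
\]
by (\ref{smallness}). In other words,
\begin{equation}
\Vert Qu\Vert\le\tfrac12\Vert u\Vert,\qquad
\Vert Pu\Vert\ge\tfrac{\sqrt3}{2}\Vert u\Vert.
\label{angle}
\end{equation}

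{\em Step 2.} The number $\Tr AP$ is the sum of the $q$ eigenvalues, counted with
algebraic multiplicity, of $PA$ acting on $\Ran P$. It thus suffices to show that
$|\lambda|\le2\Vert GAG^{-1}\Vert$ whenever
\[
PA\Phi=\lambda\Phi,\qquad0\ne\Phi\in\Ran P.
\]
On $\Ran P$ the operator $PG^{-1}$ is positive definite, hence invertible. So we
can choose $\Psi\in\Ran P$ such that the vectors
\[
u=G\Phi,\qquad v=G^{-1}\Psi
\]
satisfy $Pv=Pu$. Both obey (\ref{angle}), and both are nonzero, since $u\ne0$
implies $Pv=Pu\ne0$. Consequently
\begin{equation}
|\langle v,u\rangle|\ge\Vert Pv\Vert\,\Vert Pu\Vert-\Vert Qv\Vert\,\Vert Qu\Vert
\ge\tfrac12\Vert v\Vert\,\Vert u\Vert>0.
\label{overlap}
\end{equation}
On the other hand,
\[
\lambda\langle v,u\rangle=\lambda\langle\Psi,\Phi\rangle
=\langle\Psi,A\Phi\rangle=\langle v,GAG^{-1}u\rangle.
\]
The right-hand side is at most $\Vert GAG^{-1}\Vert\,\Vert v\Vert\,\Vert u\Vert$ in
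modulus. Dividing by (\ref{overlap}) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
The operators $H=H_\Lambda-E_{0,1}$, $G$ and $A=S_m^+S_n^-$ commute with
$\sum_iS_i^z$. We may therefore restrict them to $\cH$, which does not increase
any norm. Definition~\ref{def:gap} gives $H\ge\Delta E\,(1-P)$ and
$\Vert HP\Vert=\dE$, and the shift by $E_{0,1}$ does not affect $K$.

We have $0\le\theta_i\le R$, and $\theta_i\ne0$ on at most $1+C_0R^D$ sites. Thus
$\Vert G\Vert\,\Vert G^{-1}\Vert\le\exp[2SR(1+C_0R^D)]$, whatever the volume. By
(\ref{splitting}), all sufficiently large lattices satisfy
\begin{equation}
\exp\left[2SR(1+C_0R^D)\right]\dE\le\Delta E/8.
\label{largevolume}
\end{equation}
Together with Lemma~\ref{lemma:K}, this verifies (\ref{smallness}). Now
Lemma~\ref{lemma:key}, the relation (\ref{twistA}) and
$\Vert S_m^+S_n^-\Vert\le4S^2$ yield (\ref{spinbound}).
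\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:electron}]
In (\ref{defG}), replace $S_i^z$ by $n_{i,\uparrow}+n_{i,\downarrow}$. Then $G$
preserves $\cH$, commutes with $V$ and with every ${\bf S}_i$, and satisfies
\[
Gc_{i,\mu}^\dagger G^{-1}=e^{-\theta_i}c_{i,\mu}^\dagger,\qquad
Gc_{i,\mu}G^{-1}=e^{\theta_i}c_{i,\mu}.
\]
So $K$ is the hopping term with each bond weighted by
$\cosh(\theta_i-\theta_j)-1$. The hopping term on one bond has norm at most $4t$,
and $\Vert G\Vert\,\Vert G^{-1}\Vert\le\exp[2\sum_i\theta_i]$. Hence the estimates
above hold with $S=1$ and $J=t$, and Lemma~\ref{lemma:key} applies. The observables
in (\ref{hopbound}) and (\ref{pairbound}) preserve $\cH$ and have norm at most one.
Conjugation by $G$ multiplies them by $e^{-\theta_m}$ and $e^{-2\theta_m}$,
respectively, which gives both bounds.

For (\ref{elspinbound}), use $n_{i,\uparrow}-n_{i,\downarrow}$ instead. This $G$
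commutes with the field term when the fields are parallel to the $z$ axis, and $K$
is unchanged because $\cosh$ is even. Since
$S_i^+=2c_{i,\uparrow}^\dagger c_{i,\downarrow}$, the observable $S_m^+S_n^-$ has
norm at most $4$ and is multiplied by $e^{-2\theta_m}$. For such fields $H_\Lambda$,
both choices of $G$ and all three observables conserve the total magnetization, so
it may be fixed.
\end{proof}

\noindent
{\bf Remark:} The multispin correlations
$\langle S_{m_1}^+\cdots S_{m_k}^+S_{n_1}^-\cdots S_{n_k}^-\rangle_0$ are covered as
well. Let $R$ be the distance between the sets $\{m_1,\ldots,m_k\}$ and
$\{n_1,\ldots,n_k\}$. In (\ref{defG}), use the distance to the first set, and
replace $\gamma$ by $\gamma/\sqrt k$. The counts of sites and bonds grow at most by
the factor $k$, so the same proof gives the bound
$2(2S)^{2k}\exp[-\sqrt k\,\gamma R^{1-D/2}]$.

\appendix
\section{A bound in finite volume}
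\label{sec:finite}

If a little complex analysis is allowed, the splitting $\dE$ need not tend to zero.
We return here to a contour integral, as in \cite{Koma}, but let the Schwarz lemma
take care of the antihermitian term.

\begin{proposition}
Consider the model (\ref{hamspin}) on a single lattice satisfying
(\ref{dimension}), with $\cH$ and $\gamma$ as in Theorem~\ref{thm:spin}. Assume the
gap condition of Definition~\ref{def:gap}, with (\ref{splitting}) replaced by
$\dE\le\Delta E/2$. Then, for all $m,n$ with $\dist(m,n)=R\ge1$,
\begin{equation}
\left|\langle S_m^+S_n^-\rangle_0\right|
\le40S^2\exp\left[-\frac{\gamma}{72}R^{1-D/2}\right].
\end{equation}
\end{proposition}

\begin{proof}
On $\cH$, put $H=H_\Lambda-E_{0,1}$, $T=\Delta E\,(H+\Delta E)^{-1}$ and
$T(z)=G^zTG^{-z}$, an entire function of $z$. For real $s$ with $|s|\le1$, the proof
of Lemma~\ref{lemma:K} applies to $s\theta_i$. It shows that the hermitian part of
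$G^sHG^{-s}+\Delta E$ is at least $\frac78\Delta E$, so that $\Vert T(s)\Vert\le2$.
Since imaginary powers of $G$ are unitary, $\Vert T(z)-T\Vert\le3$ for $|z|\le1$.
The Schwarz lemma, applied to each matrix element, improves this to
\[
\Vert T(z)-T\Vert\le3|z|\qquad(|z|\le1).
\]

The spectrum of $T$ lies in $[2/3,1]$ on $\Ran P$, and in $(0,1/2]$ on its
orthogonal complement. The circle $|\zeta-1|=5/12$ encloses the first part only, and
stays at distance at least $1/12$ from both. Take $s=1/72$, so that
$\Vert T(s)-T\Vert\le1/24$. The Neumann series gives
$\Vert(\zeta-T(s))^{-1}\Vert\le24$ on the circle. Hence
\[
W:=G^sPG^{-s}=\frac1{2\pi i}\oint\frac{d\zeta}{\zeta-T(s)}
\]
has norm at most $10$. For $A=S_m^+S_n^-$, we have
$\Tr AP=\Tr G^sAG^{-s}W=e^{-s\theta_m}\Tr AW$. Finally $AW$ has rank at most $q$, so
$|\Tr AW|\le q\Vert A\Vert\,\Vert W\Vert\le40S^2q$.
\end{proof}

\end{document}
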